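\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examplecont}{Example \ref{ex:running} (Continued)}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lp}{\underline{p}}

\title{\bf Driver Payoffs under Price Cycles\\ in Ridesharing Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drivers on ridesharing platforms can trigger surge prices by logging off together, which makes prices cycle. Yu, Ma and Wierman proved that stable cycles lower the total driver payoff if rider values are regular and the market is sufficiently dense. We remove the density assumption and find, in every regular market, the exact supremum of the driver payoff over stable cycles. We then show that regularity is necessary: for every irregular value distribution, there is a market in which a stable cycle makes every driver better off. For arbitrary demand we give a sharp bound on what drivers can gain, and determine exactly how slowly prices must rise for no gain to be possible.
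\end{abstract}

\section{Introduction}

Surge prices respond to the number of drivers who are online, and drivers know this. At some airports they are reported to log off together, wait for the fare to climb, and then return \citep{sweeney}. When this is repeated, prices and supply move in cycles.

\citet{ymw} introduced a model of these cycles and showed that they can be \emph{stable}, meaning that no driver wants to deviate. Their central finding (their Theorem~4.3) is that every stable cycle nevertheless pays drivers less than the socially optimal steady state (SOSS), under two hypotheses. First, the distribution $F$ of rider values is \emph{regular}: $1/\bar F$ is convex, where $\bar F=1-F$. Second, the market is dense enough that
\begin{equation}\label{eq:dense}
\frac{\ell_-}{\ell_+}+1>\frac{\bar F(p^*-c_d\eta(n^*))}{\bar F(p^*+c_r\eta(n^*))}.
\end{equation}
Here $\ell_+$ and $\ell_-$ are the speeds at which prices rise and fall, $p^*$ and $\eta(n^*)$ are the price and pick-up time at the SOSS, and $c_d$ and $c_r$ are the time costs of drivers and riders.

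Condition \eqref{eq:dense} excludes the markets where logging off looks most promising. Drivers accumulate while they are offline, a larger pool shortens pick-ups, and this saving matters most when pick-ups are costly. We therefore ask:
\begin{enumerate}[label=(\roman*)]\itshape
\item Do price cycles still hurt drivers in sparse markets?
\item How much do drivers lose under the best stable cycles?
\item For which value distributions can drivers gain, and by how much?
\end{enumerate}

\subsection{Contributions}

\paragraph{The Model}
We use the continuous time, non-atomic model of \citet{ymw}, including its pricing policy and its notion of stability. Riders and drivers arrive in one region at constant rates, pick-ups are faster when more drivers are online, and the platform steers the market toward the SOSS.

\paragraph{Main Results}
If $F$ is regular, every price cycle hurts drivers, whatever the density of the market. Moreover, we compute the supremum of the driver payoff over stable cycles (Theorem~\ref{thm:main}). It is determined by the point on the platform's switching curve at which demand is $1+\ell_-/\ell_+$ times its SOSS level. No other pattern of logging on and off, under any pricing policy, beats the SOSS in the long run either (Proposition~\ref{prop:any}).

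The remaining hypothesis is the weakest possible. \emph{Stable cycles hurt drivers in all markets with value distribution $F$ if and only if $F$ is regular} (Theorem~\ref{thm:iff}). Without regularity, the drivers' gain is less than the fraction
\[
\frac{(\ell_+-\ell_0)^+}{2(\ell_++\ell_-)},\qquad\text{where }\ \ell_0=\frac{c_rc_d}{c_r+c_d},
\]
of the rider surplus at the SOSS, and this constant is optimal whenever it is positive (Theorem~\ref{thm:gain}). Hence \emph{stable cycles hurt drivers for all demand curves if and only if $\ell_+\le\ell_0$}.

To build the extremal cycles, we replace the known sufficient conditions for stability by one inequality that is necessary and sufficient (Theorem~\ref{thm:stable}). It also shows that the price floors of \citet{ymw} cannot be lowered (Proposition~\ref{prop:floor}).

\subsection{Related Work}

The closest work is \citet{ymw}, and we know of no later improvement of their payoff theorem. Besides the model, we use three ideas from their proofs: a cycle always holds more drivers than the SOSS, regularity bounds the average fare through Jensen's inequality, and a driver's incentives can be checked at the moment of logging off. They compare earnings from trips and waiting costs separately, which is where \eqref{eq:dense} is needed. We instead offset pick-up savings against waiting costs, using a fluid form of the level-crossing principle of queueing theory \citep{brill}.

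Coordinated log-offs have also been studied in other models. \citet{schroeder} combine a game-theoretic analysis with price data from 137 locations. \citet{tripathy} and \citet{bai} ask when providers collude to hide supply and how a platform should respond. \citet{freund} analyze cycles caused by the pricing rule itself, and \citet{castillo} explain the role of surge pricing in keeping pick-ups short.

For smooth densities, convexity of $1/\bar F$ is the regularity condition of \citet{myerson}, or equivalently concavity of revenue in quantity \citep{bulow}. It is classical that concave revenue favors a constant price in fluid models \citep{gallego}, and that mixing prices can pay otherwise. The additional difficulties here are that pick-up costs depend on the state, and that the mixture must be generated by the platform's policy and be an equilibrium among drivers.

\section{Model \& Preliminaries}

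Drivers and riders arrive at rates $0<\lambda_d<\lambda_r$. A driver stays until she is dispatched, while a rider either requests a trip at once or leaves. Time costs $c_d>0$ per unit for drivers and $c_r\ge0$ for riders, and we write $c=c_r+c_d$. With $n$ drivers online, the \emph{en route time} of a pick-up is $\eta(n)=\tau n^{-\alpha}$, where $\tau,\alpha>0$.

Rider values are nonnegative with finite mean. Their CDF $F$ is continuous, and strictly increasing on $I=\{v:0<F(v)<1\}$. The \emph{demand curve} is $D=\lambda_r\bar F$. We call $F$ \emph{regular} if $1/\bar F$ is convex on $\{\bar F>0\}$.

\subsection{System Dynamics and Steady States}

At time $t$ the price is $p(t)$ and there are $N(t)$ drivers, of whom $n(t)$ are online. A trip has \emph{effective cost} $v$ for the rider and \emph{net payoff} $y$ for the driver, where
\[
v=p+c_r\eta(n),\qquad y=p-c_d\eta(n)=v-c\,\eta(n).
\]
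The dispatch rate is $q=D(v)$ if $n>0$ and $q=0$ if $n=0$. Thus $\dot N=\lambda_d-q$, and drivers together earn $qy-c_dN$ per unit of time.

In a steady state the effective cost is $v^*=D^{-1}(\lambda_d)$, and the time cost per trip is
\[
k(n)=c\,\eta(n)+\frac{c_dn}{\lambda_d}.
\]
The SOSS $(p^*,n^*)$ minimizes this strictly convex function \citep[Proposition~2.2]{ymw}:
\begin{equation}\label{eq:soss}
n^*=\Big(\frac{\alpha\tau\lambda_dc}{c_d}\Big)^{1/(1+\alpha)},\qquad
\lambda_d|\eta'(n^*)|=\frac{c_d}{c},\qquad p^*=v^*-c_r\eta(n^*).
\end{equation}
A driver's expected payoff at the SOSS is $u^*=v^*-k(n^*)$.

\subsection{Platform Pricing}

The platform raises the price at rate $\ell_+>0$ when $n<\beta(p)$ and lowers it at rate $\ell_->0$ when $n>\beta(p)$. On the \emph{switching curve} $n=\beta(p)$ it moves along the curve to the SOSS. The curve is defined by $\beta(p^*)=n^*$ and
\[
\beta'(p)=\begin{cases}\big(\lambda_d-D(\omega(p))\big)/\ell_+,&p\le p^*,\\ \big(D(\omega(p))-\lambda_d\big)/\ell_-,&p\ge p^*,\end{cases}
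\qquad \omega(p)=p+c_r\eta(\beta(p)),
\]
up to the price $p_{\max}$ where it reaches zero. We set $\beta=0$ from there on. This is the curve $C_+\cup C_-$ of \citet[Definition~2.4]{ymw}.\footnote{Prices are net of a base payment, so we do not cut the curve off at $p=0$. Requiring positive prices only removes cycles and preserves our upper bounds. The cycles we construct have positive prices in Theorem~\ref{thm:main} if $p^\dagger>0$, in Theorem~\ref{thm:iff} if $c_r=0$ or $\tau$ is small, and always in Theorem~\ref{thm:gain}.}

Wherever $\omega=v^*$ we have $\beta'=0$ and $\omega'=1$, so $\omega(p)-v^*$ has the sign of $p-p^*$. It follows that on $(-\infty,p_{\max})$ the function $\beta$ is strictly decreasing and $\omega'\ge1$.\footnote{Continuity of $F$ is enough for well-posedness. As a function of $\omega$, $\beta$ solves an equation that is locally Lipschitz in $\beta$. When all drivers are online, $\dot N$ is nonincreasing in $N$, which gives forward uniqueness and continuous dependence on the initial state.} Since $0\le D\le\lambda_r$,
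\begin{equation}\label{eq:beta}
n^*-\frac{\lambda_d}{\ell_-}(p-p^*)^+\le\beta(p)\le n^*+\frac{\lambda_r}{\ell_+}(p^*-p)^+.
\end{equation}
A \emph{market} is a choice of $(F,\lambda_r,\lambda_d,c_r,c_d,\tau,\alpha,\ell_+,\ell_-)$.

\begin{example}\label{ex:running}
The symmetric example of \citet{ymw} has values uniform on $[0,1]$, $\lambda_d=1$, $\lambda_r=5$, $c_r=0$, $c_d=0.03$, $\alpha=1/2$, $\tau=3\sqrt3/4$ and $\ell_\pm=0.1$. Then $(p^*,n^*)=(0.8,0.75)$ and $u^*=0.7325$. If $c_d$ is raised to $0.2$, the SOSS is unchanged and $u^*=0.35$, but \eqref{eq:dense} fails: its left side is $2$ and its right side is $2.5$.
\end{example}

\section{Stable Price Cycles}

\subsection{Online/Offline Strategies}

Suppose that all drivers log off when the price falls to $\lp$ and return when it has risen to $\bar p>\lp$. Write $\Delta=\bar p-\lp$.

\begin{definition}[Price cycle]
A price cycle is a periodic trajectory that follows the pricing policy and whose period $[t_0,t_2)$ has two phases. On $[t_0,t_1)$, $n=0$ and the price rises from $\lp$ to $\bar p$ at rate $\ell_+$. On $[t_1,t_2)$, $n=N$ and the price falls back at rate $\ell_-$.
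\end{definition}

Let $T=t_2-t_0=\Delta(1/\ell_++1/\ell_-)$, $N_0=N(t_0)=N(t_2)$ and $N_1=N(t_1)$. On the closed \emph{online phase} $[t_1,t_2]$ we evaluate $v$, $y$ and $q$ with $n=N$. Periodicity says that the market clears:
\begin{equation}\label{eq:clear}
\frac1{t_2-t_1}\int_{t_1}^{t_2}q\dd t=\mu,\qquad\text{where }\ \mu=\frac{\lambda_dT}{t_2-t_1}=\Big(1+\frac{\ell_-}{\ell_+}\Big)\lambda_d.
\end{equation}
Following the policy requires $\bar p\le p_{\max}$, and $N\ge\beta(p)$ on the online phase. Conversely, a solution of the online dynamics extends to a price cycle if it satisfies \eqref{eq:clear} and
\begin{equation}\label{eq:policy}
N(t)>\beta(p(t))>0\quad\text{for all }t\in[t_1,t_2].
\end{equation}
By \eqref{eq:clear}, cycles can exist only if $\mu\le\lambda_r$. In that case we define
\[
v^\dagger=\max\{v:D(v)\ge\mu\}<v^*.
\]

The next lemma is contained in the proof of \citet[Theorem~4.3]{ymw}. We prove it for completeness.

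\begin{lemma}\label{lem:shape}
In every price cycle there is $\hat t\in[t_1,t_2)$ with $v>v^*$ on $[t_1,\hat t)$ and $v<v^*$ on $(\hat t,t_2]$. The number of drivers increases on $[t_0,\hat t]$ and decreases on $[\hat t,t_2]$, and its minimum satisfies $N_0>n^*$.
\end{lemma}

\begin{proof}
If $N\le n^*$ at an online time, then $\beta(p)\le n^*$, so $p\ge p^*$, $v\ge v^*$ and $\dot N\ge0$. In particular $N$, which is positive at $t_1$, stays positive. On the online phase,
\begin{equation}\label{eq:vdot}
\dot v=-\ell_--c_r|\eta'(N)|\,(\lambda_d-q).
\end{equation}
This equals $-\ell_-$ when $v=v^*$, so $v$ meets $v^*$ at most once, and does so going down. Since $N(t_2)<N_1$, we have $v<v^*$ somewhere. This gives $\hat t$ and the monotonicity of $N$. Finally, $v(t_2)<v^*$ forces $N_0>n^*$ by the first sentence.
\end{proof}

\subsection{Existence of Stable Price Cycles}

A single driver takes the cycle as given. During the online phase she is dispatched at rate $\rho=q/N$ if she is online. During the offline phase the en route time is infinite and logging on is useless, so we set $\rho=0$. A strategy is a measurable function $\sigma(t)\in[0,1]$, the probability of being online. Its \emph{continuation payoff} is
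\[
u_\sigma(t)=\int_t^\infty \exp\Big(-\int_t^s\sigma\rho\Big)\big(\sigma(s)\rho(s)y(s)-c_d\big)\dd s,
\]
which is $-\infty$ if the expected wait is infinite. Let $u$ be the continuation payoff from acting as the others do. It is periodic and satisfies
\begin{equation}\label{eq:udot}
\dot u=c_d-\rho\,(y-u).
\end{equation}
The cycle is \emph{stable} if $u_\sigma(t)\le u(t)$ for all $\sigma$ and $t$.

\begin{theorem}\label{thm:stable}
Let $G(t)=\exp(-\int_{t_1}^t\rho)$. A price cycle is stable if and only if
\begin{equation}\label{eq:stable}
\int_{t_1}^{t_2}G\rho\,\big(y-y(t_2)\big)\dd t\le c_d\Big(t_1-t_0+\int_{t_1}^{t_2}G\dd t\Big).
\end{equation}
In a stable cycle, $\dot u\le c_d$.
\end{theorem}

The proof is in Appendix~\ref{app:stable}. Inequality \eqref{eq:stable} says that a driver who is offered the last trip before the log-off would take it. Since $\rho\le\lambda_r/n^*$, it holds whenever
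\begin{equation}\label{eq:narrow}
y(t)-y(t_2)\le c_dn^*/\lambda_r\quad\text{for all }t\in[t_1,t_2].
\end{equation}
Narrow cycles are therefore always stable, and the next lemma locates them.

\begin{lemma}\label{lem:narrow}
Let $\mu\le\lambda_r$, and let $(p',n')$ satisfy $p'+c_r\eta(n')=v^\dagger$ and $n'>\beta(p')>0$. Every neighborhood of $(p',n')$ contains the whole path $(p(t),N(t))$ of some stable cycle.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. For $|x-p'|\le\varepsilon$, run the online dynamics from $(x,n')$ for time $h$. The state moves by $O(h)$, uniformly in $x$. So for small $h$ we have $v<v^\dagger$ throughout when $x=p'-\varepsilon$, and $v>v^\dagger$ throughout when $x=p'+\varepsilon$. The average of $q$ is at least $\mu$ in the first case and less than $\mu$ in the second. By continuity, \eqref{eq:clear} holds for some $x$. Conditions \eqref{eq:policy} and \eqref{eq:narrow} hold once $\varepsilon$ and $h$ are small.
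\end{proof}

\section{Driver Payoffs in Regular Markets}

In one period $\lambda_dT$ drivers arrive, just as at the SOSS. Comparing total payoffs is thus the same as comparing $u^*$ with the \emph{payoff per driver}
\[
U=\frac1{\lambda_dT}\Big(\int_{t_1}^{t_2}qy\dd t-c_d\int_{t_0}^{t_2}N\dd t\Big).
\]
By \eqref{eq:udot}, $\frac{\mathrm d}{\mathrm dt}(Nu)=\lambda_du+c_dN-qy$, so $U$ is also the time average of $u$.

Assume $\mu\le\lambda_r$, since otherwise there are no cycles. As $\omega'\ge1$, there is a unique $p^\dagger<p^*$ with $\omega(p^\dagger)=v^\dagger$. Put $n^\dagger=\beta(p^\dagger)>n^*$ and
\[
u^\dagger=v^\dagger-k(n^\dagger)=p^\dagger-c_d\eta(n^\dagger)-\frac{c_dn^\dagger}{\lambda_d}.
\]

\begin{theorem}\label{thm:main}
Let $F$ be regular and $\mu\le\lambda_r$. Every price cycle, stable or not, satisfies
\[
U<u^\dagger<u^*-(v^*-v^\dagger)<u^*.
\]
Stable cycles exist, and the supremum of $U$ over them equals $u^\dagger$.
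\end{theorem}

For a platform with $\ell_+=\ell_-$, the average driver thus loses more than the price cut that would double demand.

\begin{examplecont}
Here $\mu=2$, $p^\dagger=0.6$ and $n^\dagger=0.75+10\int_{0.6}^{0.8}(4-5p)\dd p=1.75$. With $c_d=0.03$ we get $u^\dagger\approx0.518$, so every cycle costs drivers more than $29\%$ of their payoff. With $c_d=0.2$, where \eqref{eq:dense} fails, $u^\dagger\approx0.054$ and the loss exceeds $84\%$.
\end{examplecont}

The proof rests on an identity that holds for all $F$. Denote the average of a quantity $X$ over the trips of a cycle by
\[
\av X=\frac1{\lambda_dT}\int_{t_1}^{t_2}qX\dd t.
\]

\begin{lemma}\label{lem:identity}
In every price cycle, $\av{\phi(N)}=\frac1T\int_{t_0}^{t_2}\phi(N)\dd t$ for every continuous function $\phi$ on $(0,\infty)$. Consequently,
\begin{equation}\label{eq:identity}
U=\av v-\av{k(N)}.
\end{equation}
\end{lemma}

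\begin{proof}
Since $N$ is periodic, $\int_{t_0}^{t_2}(\lambda_d-q)\phi(N)\dd t=\int_{t_0}^{t_2}\phi(N)\dot N\dd t=0$. This is the first claim. Taking $\phi(N)=N$ gives $U=\av y-c_d\av N/\lambda_d$, and $y=v-c\,\eta(N)$.
\end{proof}

In words, the pool crosses each level as often going down, through dispatches, as going up, through arrivals. Drivers can therefore enjoy short pick-ups only by spending a matching share of their time in a large pool.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $\av v$, as in \citet[Lemma~E.1]{ymw}. By Jensen's inequality,
\[
\frac1{D(\av v)}\le\Big\langle\frac1{D(v)}\Big\rangle=\frac{|\{t\in[t_1,t_2]:q(t)>0\}|}{\lambda_dT}\le\frac1\mu.
\]
Hence $\av v\le v^\dagger$.

Next, define $\tilde n$ by $\eta(\tilde n)=\av{\eta(N)}$. As $\eta$ is convex and decreasing, $\tilde n\le\av N$, and so $\av{k(N)}\ge k(\tilde n)$. As $N$ is nonconstant with minimum $N_0$, Lemma~\ref{lem:identity} gives $\tilde n>N_0$. We claim that $\tilde n>n^\dagger$. Otherwise $\beta(\lp)\le N_0<n^\dagger=\beta(p^\dagger)$, so $\lp>p^\dagger$ and
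\[
\av v=\av p+c_r\eta(\tilde n)>p^\dagger+c_r\eta(n^\dagger)=v^\dagger,
\]
a contradiction. Since $k$ is strictly increasing beyond $n^*$, we obtain $\av{k(N)}>k(n^\dagger)>k(n^*)$. The stated inequalities now follow from \eqref{eq:identity}.

For the supremum, take $n'>n^\dagger$ and $p'=v^\dagger-c_r\eta(n')\ge p^\dagger$. Then $\beta(p')\le n^\dagger<n'$, and $\beta(p')>0$ if $n'$ is close to $n^\dagger$. By Lemma~\ref{lem:narrow} and \eqref{eq:identity}, there are stable cycles with $U$ arbitrarily close to $v^\dagger-k(n')$. Let $n'\downarrow n^\dagger$.
\end{proof}

This also explains why the two costs must be treated together. Condition \eqref{eq:dense} is equivalent to $v^\dagger<p^*-c_d\eta(n^*)$. If $c_r=0$ and this inequality is strictly reversed, Lemma~\ref{lem:narrow} with large $n'$ gives stable cycles in which the net payoff per trip \emph{exceeds} that at the SOSS.

One may hope to do better by logging off only some of the drivers, or by doing so irregularly. This can gain at most a constant over any horizon.

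\begin{proposition}\label{prop:any}
Let $F$ be regular, and let $b>0$ be a subgradient of $\lambda_d/D$ at $v^*$. For all measurable prices $p(t)$ and online supplies $n(t)\in[0,N(t)]$, and all $H>0$,
\[
\int_0^H(qy-c_dN)\dd t\le\lambda_du^*H+\frac{\lambda_d}{2c_d}\Big(\frac1b-u^*-\frac{c_dN(0)}{\lambda_d}\Big)^2.
\]
\end{proposition}

\begin{proof}
When $q>0$, multiplying $\lambda_d/D(v)\ge1+b(v-v^*)$ by $q$ gives $q(v-v^*)\le\dot N/b$. Also $c\,\eta(n)\ge c\,\eta(N)\ge k(n^*)-c_dN/\lambda_d$. With $Z=1/b-u^*-c_dN/\lambda_d$, these yield
\[
qy-c_dN\le\frac{\dot N}b+qu^*-\frac{c_dN\dot N}{\lambda_d}=\lambda_du^*-\frac{\lambda_d}{2c_d}\frac{\mathrm d}{\mathrm dt}Z^2.
\]
The same bound is immediate when $q=0$. Integrate over $[0,H]$.
\end{proof}

\section{Driver Payoffs without Regularity}

We now ask whether regularity can be removed as well. The equilibrium requirement might be expected to help, since drivers accept the low prices of a cycle only if waiting for the high ones is costly. However, it does not enlarge the class of distributions at all.

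\begin{theorem}\label{thm:iff}
Fix $F$, $\lambda_r$, $c_r$, $c_d$, $\tau$ and $\alpha$. Every stable cycle has $U<u^*$, for all choices of $\lambda_d$, $\ell_+$ and $\ell_-$, if and only if $F$ is regular. If $F$ is not regular, then for some choice there is a stable cycle with $u(t)>u^*$ for all $t$.
\end{theorem}

In the latter case every driver expects to gain, whenever she arrives. The cycle sweeps quickly through a price range where revenue fails to be concave, so that the pool of drivers hardly moves.

\begin{proof}
The regular case is Theorem~\ref{thm:main}. Suppose that $F$ is not regular.

\emph{The price range.} The continuous function $\psi=1/D$ is constant to the left of $I$ and increasing on $I$, so it fails to be convex on $I$. Thus on some compact interval $J\subset I$ it rises above its chord $L$. For small $\varepsilon>0$, the function $\psi(v)-L(v)+\varepsilon v^2$ attains its maximum over $J$ at an interior point $v_0$. For some constant $s$, then,
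\begin{equation}\label{eq:bump}
\psi(v)\le\psi(v_0)+s(v-v_0)-\varepsilon(v-v_0)^2\quad\text{on }J.
\end{equation}
Let $\underline n$ be the value of $n^*$ for the arrival rate $D(v_0)$. Fix $0<\Delta<c_d\underline n/\lambda_r$ with $[v_0-\Delta,v_0+\Delta]\subset J$. As $a$ moves from $v_0-\Delta$ to $v_0$, the $D$-weighted mean of $[a,a+\Delta]$ moves continuously from below $v_0$ to above it. Choose $a$ so that this mean is $v_0$, and put $m=\frac1\Delta\int_a^{a+\Delta}D$. Averaging \eqref{eq:bump} over $[a,a+\Delta]$ with weight $D$ gives $1/m<\psi(v_0)$. We may therefore choose $\lambda_d\in(D(v_0),m)$. Then $v^*<v_0$ and $n^*>\underline n$.

\emph{The cycle.} Set $\lp=a-c_r\eta(n^*)$, $\bar p=\lp+\Delta$ and $N_1=n^*+\ell_-^{-1/2}$. Run the online dynamics from $(\bar p,N_1)$ until the price is $\lp$, and let $\ell_-\to\infty$. Uniformly on this phase, $N=N_1+O(1/\ell_-)$ and $v=p+c_r\eta(n^*)+o(1)$. Hence
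\[
\ell_-\big(N_1-N(t_2)\big)\to\Delta(m-\lambda_d)>0.
\]
Define $\ell_+=\lambda_d\Delta/(N_1-N(t_2))$. Then the market clears, and $\ell_+/\ell_-$ has a positive limit. By \eqref{eq:beta}, $\beta=n^*+O(1/\ell_-)$ on $[\lp,\bar p]$, so \eqref{eq:policy} holds for large $\ell_-$. So does \eqref{eq:narrow}, because the oscillation of $y$ tends to $\Delta$. We have obtained a stable cycle.

\emph{The payoff.} Since $\av v\to v_0$, identity \eqref{eq:identity} gives $U\to v_0-k(n^*)>u^*$. As $u$ is periodic with average $U$ and $\dot u\le c_d$, we have $u(t)\ge U-c_dT$ for all $t$. Since $T\to0$, this exceeds $u^*$ for large $\ell_-$.
\end{proof}

We next fix the supply side and the platform, and let the demand curve vary. Let $R^*=\int_{v^*}^\infty D(v)\dd v$ be the rider surplus per unit of time at the SOSS. The drivers' gain per unit of time is $\lambda_d(U-u^*)$.

\begin{theorem}\label{thm:gain}
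Fix $\lambda_d$, $c_r$, $c_d$, $\tau$, $\alpha$, $\ell_+$ and $\ell_-$, and let $\ell_0=c_rc_d/(c_r+c_d)$. For every demand curve $D=\lambda_r\bar F$ and every price cycle,
\begin{equation}\label{eq:gain}
\frac{\lambda_d(U-u^*)}{R^*}<\gamma,\qquad\text{where }\ \gamma=\frac{(\ell_+-\ell_0)^+}{2(\ell_++\ell_-)}.
\end{equation}
If $\ell_+>\ell_0$, the supremum of the left side over demand curves and stable cycles equals $\gamma$. In particular, stable cycles hurt drivers for all demand curves if and only if $\ell_+\le\ell_0$.
\end{theorem}

The constant does not depend on the density of the market. When $\ell_+=\ell_-$, drivers always gain less than a quarter of $R^*$, and for $c_r=0$ they can come arbitrarily close to this.

The threshold has a simple meaning. By \eqref{eq:soss}, $\ell_0=c_r\lambda_d|\eta'(n^*)|$ is the rate at which an accumulating pool, starting from $n^*$, reduces the riders' pick-up cost. If prices rise more slowly than this, a brief log-off lowers the effective cost that riders face.

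\begin{proof}
We prove \eqref{eq:gain} here and its sharpness in Appendix~\ref{app:sharp}. Put
\[
A=\Delta(1-\ell_0/\ell_+)^+,\qquad B=k(N_1)-k(n^*)>0.
\]
From $N_1-N_0=\lambda_d\Delta/\ell_+$ and $k(N_0)\ge k(n^*)$ we get
\[
c\big(\eta(N_0)-\eta(N_1)\big)=\frac{c_d\Delta}{\ell_+}-\big(k(N_1)-k(N_0)\big)\ge\frac{c_d\Delta}{\ell_+}-B.
\]
Since $v(t_2)<v^*$ and $c_r\le c$, it follows that
\begin{equation}\label{eq:peak}
v(t_1)-v^*<v(t_1)-v(t_2)=\Delta-c_r\big(\eta(N_0)-\eta(N_1)\big)\le A+B.
\end{equation}
By \eqref{eq:identity},
\[
\lambda_dT(U-u^*)=\int_{t_1}^{t_2}D(v)\Big(v-v^*-\big(k(N)-k(n^*)\big)\Big)\dd t.
\]
With $\hat t$ as in Lemma~\ref{lem:shape}, the integrand is strictly negative on $(\hat t,t_2]$. On $[t_1,\hat t)$ we have $N\ge N_1>n^*$, so $k(N)-k(n^*)\ge B$, and also $\dot v\le-\ell_-$ by \eqref{eq:vdot}. Substituting $z=v-v^*-B$ and using \eqref{eq:peak},
\[
\lambda_dT(U-u^*)<\frac1{\ell_-}\int_0^Az\,D(v^*+B+z)\dd z\le\frac A{2\ell_-}\int_0^AD(v^*+B+z)\dd z\le\frac{AR^*}{2\ell_-}.
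\]
The middle step is Chebyshev's integral inequality, which applies because $D$ is nonincreasing. Finally, $A/(2\ell_-T)=\gamma$.
\end{proof}

It remains to see whether density can take the place of regularity. Condition \eqref{eq:dense} cannot, even when $\ell_+=\ell_-$.

\begin{example}
Let $\lambda_d=\ell_\pm=1$, $c_r=0$, $c_d=1/8$, $\alpha=1/2$ and $\tau=2\varepsilon^{3/2}$, so that $n^*=\varepsilon$ and $\mu=2$. Let $D$ interpolate linearly between
\[
D(1)=\lambda_r,\quad D(1+\varepsilon)=2,\quad D(1+2\varepsilon)=1,\quad D(2)=1-\varepsilon,\quad D(3)=0,
\]
with $\lambda_r$ chosen so that $\int_1^2D=2$. Condition \eqref{eq:dense} holds, since $p^*-v^\dagger=\varepsilon>\varepsilon/4=c_d\eta(n^*)$.

Take $\lp=1$, $\bar p=2$ and $N_0=1+2\varepsilon$. The market clears. With $\delta=\int_{p^*}^2(1-D)<\varepsilon$, we have $\beta(2)=\varepsilon-\delta>0$ and $\beta(1)=1+\varepsilon+\delta<N_0$, so \eqref{eq:policy} holds.

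Let $\varepsilon\to0$ and $s=t-t_1$. Uniformly for $s\le1-2\varepsilon$, we have $N\to2$, $\rho\to1/2$ and $y-y(t_2)\to1-s$. The remaining times contribute $o(1)$ to \eqref{eq:stable}, because there $y-y(t_2)\to0$ and $\int G\rho\le1$. So the two sides of \eqref{eq:stable} tend to $2e^{-1/2}-1<0.214$ and $(3-2e^{-1/2})/8>0.223$, and the cycle is stable for small $\varepsilon$. Moreover $\av v\to5/4$ and $\av N\to7/4$. Hence $U\to33/32$, whereas $u^*\to1$.
\end{example}

\section{Avoiding Price Cycles}

\citet[Theorem~5.1]{ymw} show that if $v^\dagger<p^*$, any price floor in $(v^\dagger,p^*)$ excludes all stable cycles. Apart from the endpoints, both their condition and their range are necessary.

\begin{proposition}\label{prop:floor}
Let $\mu\le\lambda_r$ and $p_{\mathrm{floor}}\le p^*$. A stable cycle with $\lp\ge p_{\mathrm{floor}}$ exists if and only if $p_{\mathrm{floor}}<v^\dagger$.
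\end{proposition}

\begin{proof}
Necessity is their argument: if $\lp\ge v^\dagger$, then $q<\mu$ on $[t_1,t_2)$, contradicting \eqref{eq:clear}. Conversely, let $p_{\mathrm{floor}}<v^\dagger$. As $n'$ increases from $n^\dagger$ to infinity, $p'=v^\dagger-c_r\eta(n')$ moves continuously from $p^\dagger$ to $v^\dagger$. Since $p^\dagger$ and $p_{\mathrm{floor}}$ are both below $p_{\max}$, some $n'>n^\dagger$ gives $p_{\mathrm{floor}}<p'<p_{\max}$. Then $0<\beta(p')\le n^\dagger<n'$, and Lemma~\ref{lem:narrow} applies.
\end{proof}

\section{Discussion \& Concluding Remarks}

Sparse markets give drivers no reason to log off together: under regular demand, shorter pick-ups never make up for the waiting that produces them. Any gain must come from a failure of concavity in revenue, and every such failure can be exploited in equilibrium in some market.

Two questions remain. For a given irregular market, \eqref{eq:stable} and \eqref{eq:identity} reduce the search for the best stable cycle to a finite-dimensional problem, but we do not have a closed form for its value. Also, drivers in this model never leave the region, so logging off changes when trips happen but not how many there are. If they could work elsewhere, a coalition could restrict the number of trips, and the comparison would depend on the elasticity of demand.

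\appendix

\section{Proof of Theorem~\ref{thm:stable}}\label{app:stable}

Following \citet[Appendix~C]{ymw}, let $g=y-u$ on the online phase. Consider a strategy $\sigma$ with finite expected wait from time $t$, and let $G_\sigma(s)=\exp(-\int_t^s\sigma\rho)$, which tends to zero. Integrating the derivative of $G_\sigma u$ and using \eqref{eq:udot} gives
\begin{equation}\label{eq:deviation}
u_\sigma(t)-u(t)=-\int_t^\infty G_\sigma\,(1-\sigma)\,\rho\,g\dd s.
\end{equation}
If $g(t_2)<0$, then $g<0$ and $\rho>0$ on a short interval ending at $t_2$. By \eqref{eq:deviation}, logging off during that interval is profitable.

Suppose instead that $g(t_2)\ge0$. On the online phase $N>n^*$ and $\dot N\le\lambda_d$, so \eqref{eq:soss} gives
\[
\dot y=-\ell_-+c_d|\eta'(N)|\dot N\le-\ell_-+c_d^2/c<c_d.
\]
Thus the hypothesis (C2.1) of \citet[Theorem~4.2]{ymw} holds automatically. By \eqref{eq:udot}, $\frac{\mathrm d}{\mathrm dt}(Gg)=G(\dot y-c_d)<0$, so $g\ge0$ on the whole online phase. The cycle is then stable by \eqref{eq:deviation}, and $\dot u\le c_d$ by \eqref{eq:udot}.

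Stability is therefore equivalent to $u(t_2)\le y(t_2)$. By periodicity,
\[
u(t_2)=u(t_0)=-c_d(t_1-t_0)+\int_{t_1}^{t_2}G(\rho y-c_d)\dd t+G(t_2)u(t_2).
\]
Since $\int_{t_1}^{t_2}G\rho\dd t=1-G(t_2)>0$, the left side of \eqref{eq:stable} minus its right side equals $(1-G(t_2))(u(t_2)-y(t_2))$. \qed

\section{Sharpness in Theorem~\ref{thm:gain}}\label{app:sharp}

Let $\ell_+>\ell_0$. We prescribe the dispatch rate first and then read off a demand curve that produces it. Recall that $n^*$ does not depend on demand.

\paragraph{The cycle.}
Fix $x\in(0,1-\ell_0/\ell_+)$ and a value $v^*>c_r\eta(n^*)$. Let $Q:[0,1]\to(0,\infty)$ be continuous and strictly increasing, with
\begin{equation}\label{eq:Q}
Q(x)=\lambda_d,\qquad\int_0^1Q=\mu,\qquad r(s):=\ell_--\ell_0\Big(\frac{Q(s)}{\lambda_d}-1\Big)>0\ \text{ on }[0,1].
\end{equation}
Set $\lambda_r=Q(1)$ and fix $M>\lambda_r(1+\ell_-/\ell_+)$. For small $h>0$ and $s\in[0,1]$, define
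\[
q(t_1+hs)=Q(s),\qquad N(t_1+hs)=n^*+Mh+h\int_0^s(\lambda_d-Q),\qquad t_2=t_1+h.
\]
Let $p$ fall at rate $\ell_-$, at the level for which $v=p+c_r\eta(N)$ equals $v^*$ at time $t_1+hx$. By \eqref{eq:vdot} and \eqref{eq:soss}, $\dot v(t_1+hs)\to-r(s)$ uniformly as $h\to0$. So for small $h$ the function $v$ is strictly decreasing, and we can define $D(v(t))=q(t)$. Extend $D$ by the constant $\lambda_r$ on the left, and let it fall linearly to zero on $[v(t_1),v(t_1)+h^2]$. This is a valid demand curve with $D(v^*)=\lambda_d$, and our path solves its online dynamics and satisfies \eqref{eq:clear}.

We have $N\ge n^*+(M-\lambda_r)h>n^*$. Also $\dot v\ge-\ell_-$ after time $t_1+hx$, so $p-p^*\ge v-v^*\ge-\ell_-h$ throughout. By \eqref{eq:beta} and the choice of $M$, this gives $\beta(p)\le n^*+\lambda_r\ell_-h/\ell_+<N$. Since the path stays within $O(h)$ of the SOSS, $\beta(p)>0$ and \eqref{eq:narrow} hold for small $h$. We thus have a stable cycle.

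\paragraph{The gain.}
Let $W(s)=\int_s^xr$. Uniformly in $s$, we have $v(t_1+hs)-v^*=hW(s)+o(h)$, and $k(N)-k(n^*)=O(h^2)$ because $k'(n^*)=0$. Also $R^*=h\int_0^xQr+o(h)$ and $h/T=\ell_+/(\ell_++\ell_-)$. By \eqref{eq:identity},
\begin{equation}\label{eq:ratio}
\lim_{h\to0}\frac{\lambda_d(U-u^*)}{R^*}=\frac{\ell_+}{\ell_++\ell_-}\cdot\frac{\int_0^1QW}{\int_0^xQr}.
\end{equation}

\paragraph{The choice of $Q$.}
Consider the step function equal to $\lambda_d$ on $[0,x]$ and to $\lambda_d\big(1+\frac{\ell_-}{\ell_+(1-x)}\big)$ on $(x,1]$. Its integral is $\mu$. The corresponding values of $r$ are $\ell_-$ and $\ell_-\big(1-\frac{\ell_0}{\ell_+(1-x)}\big)$, both positive. It is therefore an almost everywhere limit of uniformly bounded, continuous, strictly increasing functions that satisfy \eqref{eq:Q}. By dominated convergence, the right side of \eqref{eq:ratio} then tends to
\[
\frac{\ell_+}{\ell_++\ell_-}\cdot\frac{x^2-(1-x+\ell_-/\ell_+)(1-x-\ell_0/\ell_+)}{2x}.
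\]
As $x\uparrow1-\ell_0/\ell_+$, this tends to $\dfrac{\ell_+-\ell_0}{2(\ell_++\ell_-)}=\gamma$. \qed

\end{document}
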